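\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\renewcommand{\theparagraph}{\Alph{paragraph}.}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\FF{\mathbb F}
\def\Bc{\mathcal B}\def\Vc{\mathcal V}
\def\St{\operatorname{St}}\def\GL{\operatorname{GL}}
\def\la{\langle}\def\ra{\rangle}
\def\wt{\widetilde}\def\ol{\overline}\def\one{\mathbf 1}
\def\pf{\noindent{\sl Proof: }}

\begin{document}
\title{Stable classification of Stokes data and the group $K_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A perverse schober on $\CC$ with Morse singularities gives a lattice with an exceptional basis, defined up to mutation. Mutations are not transitive on such bases. We determine all the invariants that survive stabilization. If one may add vacua, the invariants lie in $K_1$ and $K_2$ of the coefficient ring: they form the group $\ZZ/2$ over the integers and the group $K_2(F)$ over a field $F$. If one may take Thom--Sebastiani products, the only invariant of an integral basis is the collection of subgroups spanned by the monodromy orbits of its vectors. We give applications to full exceptional collections and to Gamma conjecture II.
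\end{abstract}

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}
\numberwithin{equation}{section}

\paragraph{The aim of this paper.}
Kapranov, Soibelman and Soukhanov \cite{KSS} encode the vacua of a two-dimensional supersymmetric theory, and the tunnelling between them, in a perverse schober on $\CC$. Suppose that all the vacua are massive. The Grothendieck group of the Fukaya--Seidel category is then a lattice $L$ with a non-symmetric unimodular form $\chi$. A system of cuts gives a basis of $L$ with unitriangular Gram matrix, the Stokes matrix. A change of the cuts, or an isomonodromic deformation, changes this basis by mutations, see \cite[\S\S 1.4, 2.2, 3.5]{KSS}.

Two descriptions of the theory thus coexist. The lattice $(L,\chi)$ is the ultraviolet one, and the mutation class of the basis is the infrared one. How much more does the second contain than the first? This question underlies the classification program of Cecotti and Vafa \cite{CV} and Dubrovin's description of semisimple Frobenius manifolds \cite{Du}. We answer it up to stabilization, for the two natural meanings of this word.

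\paragraph{Failure of transitivity.}
A basis $e=(e_1,\dots,e_n)$ of $L$ is {\em exceptional} if $\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $j>i$. We write $e\sim e'$, and call two bases {\em equivalent}, if they are related by sign changes and by mutations
\[
(x,y)\longmapsto (y-x\,\chi(x,y),\,x)
\]
of adjacent vectors.

Bondal and Polishchuk \cite{BP} conjectured that mutations and shifts are transitive on full exceptional collections. This was disproved by Chang, Haiden and Schroll \cite{CHS}, and for projective varieties by Nordskova \cite{No}. For bases, Krah \cite{Kr1} proved transitivity up to isometry on surfaces with $\chi(\mathcal O)=1$. Eliseev \cite{El} showed by a congruence argument that even this fails for $\PP^4$ and $\PP^6$. So there are invariants, and one would like to have a complete list.

\paragraph{Adding vacua.}
Let $R\neq0$ be a commutative ring with an involution, and consider lattices over $R$ with sesquilinear forms. Two exceptional bases $e,e'$ of $L$ are {\em stably equivalent} if there is a lattice $M\supset L$ with an exceptional basis $(e,f)$ such that
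\[
(e,f)\sim(e',f).
\]
It is essential that the added vectors $f$ are the same on both sides. Let $W(R)$ be the set of triples $(L,e,e')$ modulo isometry, equivalence of either basis, and the passage to $(M,(e,f),(e',f))$. We denote by $\dagger$ the conjugate transposition of matrices and its action on $K$-groups.

\begin{thm}\label{A}
Orthogonal sum makes $W(R)$ an abelian group. The class of $(L,e,e')$ is zero if and only if $e$ and $e'$ are stably equivalent. There is an exact sequence
\[
0\to \frac{K_2(R)}{\{z^\dagger z\}}\to W(R)\to
\frac{\{a\in K_1(R)\mid a^\dagger a=1\}}{\{\pm1\}}\to0 .
\]
In particular, $W(\ZZ)=\ZZ/2$, and $W(F)=K_2(F)$ for a field $F$ with trivial involution.
\end{thm}

The invariants are explicit. Write $e'=eg$, so that the Stokes matrices satisfy $S'=g^\dagger Sg$. The first invariant is the class of $g$ in $K_1(R)/\{\pm1\}$. If it vanishes then, after a sign change, $g$ lifts to an element $\hat g$ of the Steinberg group. Unitriangular matrices have canonical lifts, and the second invariant is the element $\kappa\in K_2(R)$ given by
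\[
\hat S'=\kappa\cdot\hat g^\dagger\hat S\hat g .
\]
Thus two Stokes bases are stably isomonodromic exactly when the congruence between their Stokes matrices holds in the Steinberg group.

\paragraph{Thom--Sebastiani products.}
Now let $R=\ZZ$. The tensor product of two exceptional bases, ordered lexicographically, is exceptional. It corresponds to the product of varieties, or to the sum of superpotentials in disjoint variables \cite{Ga}.

The {\em monodromy group} of $e$ is generated by the Picard--Lefschetz reflections
$x\mapsto x-(\chi(e_i,x)+\chi(x,e_i))e_i$.
The {\em vanishing subgroup} $L_i\subset L$ is the span of the orbit of $e_i$. We call $e$ {\em primitive} if $L_i=L$ for all $i$.

We call a basis $b$ of length at least $2$ {\em tight} if the graph formed by the pairs with $\chi(b_i,b_j)=\pm1$ is connected. Examples are the standard basis of the singularity $x^d$, $d\geq3$, and the standard basis of $K_0$ of a plane blown up in one or more points.

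\begin{thm}\label{B}
For exceptional bases $e,e'$ of an integral lattice, the following are equivalent:
\begin{itemize}
\item[(i)] $e\otimes q\sim e'\otimes q$ for some non-empty exceptional basis $q$.
\item[(ii)] $e$ and $e'$ have the same vanishing subgroups, counted with multiplicities.
\item[(iii)] There is $\nu\geq1$ such that, for each tight basis $b$ of length divisible by $\nu$, we have $e\otimes b^{\otimes k}\sim e'\otimes b^{\otimes k}$ for all large $k$.
\end{itemize}
If $e$ and $e'$ are primitive, one can take $\nu=2$.
\end{thm}

So congruences are the only obstructions to transitivity that survive products. We make them explicit for $\PP^{p-1}$, $p$ prime, in Example \ref{proj}.

Since mutations lift to categories, the theorem also produces full exceptional collections with prescribed classes (Corollary \ref{full}). For a Fano variety $X$ having a full exceptional collection, and under a primitivity assumption, it reduces Gamma conjecture II for $X\times\FF_1^k$, $k\gg0$, to the $K$-theoretic form of that conjecture for $X$ (Corollary \ref{gamma}). Here $\FF_1$ is the plane blown up in one point.

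\paragraph{The method and its sources.}
We introduce {\em virtual bases}, which are formal differences of exceptional bases. They form a torsor over $W(R)$. If two forms $x,y$ on $R^n$ are glued in a suitable way, the diagonal carries the form $xy$, and the quotient carries the standard form. This allows us to multiply virtual bases. The result is a central extension of the group of elementary matrices, which is how $K_2$ appears. For Theorem \ref{B} we apply this over an order in a matrix algebra, and then show that every stabilization can be found inside a high tensor power.

Theorem \ref{A} is a Picard--Lefschetz analog of the appearance of $K_2$ in real Morse theory, due to Hatcher and Wagoner \cite{HW}, see also \cite{KS}. The classification of the forms themselves up to triangular extension goes back to the study of plumbing of fibred knots \cite{Li,MM,NR}. Our treatment of virtual bases is modelled on the determinant functors of Deligne \cite{De}.

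\paragraph{What is not proved.}
The two classification theorems concern Grothendieck groups. We do not prove their analogs for exceptional collections of objects, and we do not address the Maurer--Cartan conjectures of \cite{KSS}. We also give no useful bound on the size of the stabilization.

\paragraph{Plan of the paper.}
{\bf Chapter 1} develops virtual bases. In {\bf Chapter 2} we construct the central extension and prove Theorem \ref{A}. {\bf Chapter 3} contains the proof of Theorem \ref{B} and the applications. {\bf Appendix A} lists the facts about Steinberg groups that we use.

\section{Lattices and virtual bases}
\numberwithin{equation}{subsection}

\subsection{Reminder on lattices and mutations}

\paragraph{Lattices.}
Theorem \ref{B} requires non-commutative coefficients. So let $R$ be any ring with an anti-involution $a\mapsto\ol a$. We fix a decomposition $1=\varepsilon_1+\dots+\varepsilon_r$ into non-zero orthogonal idempotents with $\ol\varepsilon_i=\varepsilon_i$, and call the indices $1,\dots,r$ {\em colors}. For Theorem \ref{A} one takes $r=1$.

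A {\em lattice} is a finitely generated projective right $R$-module $L$ with a biadditive form satisfying $\chi(xa,yb)=\ol a\chi(x,y)b$, such that $x\mapsto\chi(x,-)$ is a bijection from $L$ to $\operatorname{Hom}_R(L,R)$. A {\em sublattice} is a submodule which is a lattice for the restricted form.

We write $L=\la A,B\ra$ if $L$ is the direct sum of sublattices $A,B$ and $\chi(B,A)=0$. (This order is opposite to the one in \cite{KSS}.) The restriction of $\chi$ to $A\times B$ is called the {\em gluing}. It can be prescribed arbitrarily.

For a sublattice $A\subset L$ put $A^\perp=\{y\mid\chi(A,y)=0\}$ and ${}^\perp A=\{x\mid\chi(x,A)=0\}$. Then
\[
L=\la A^\perp,A\ra=\la A,{}^\perp A\ra .
\]
Both orthogonals induce the same form on $L/A$. It is computed by evaluating $\chi$ on representatives $x,y$ such that $x\in{}^\perp A$ or $y\in A^\perp$. Using such representatives, one sees that $(L/A)/(A'/A)=L/A'$ for $A\subset A'\subset L$, and that
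\begin{equation}\label{quot}
\la M,N\ra/\la A,B\ra=\la M/A,\,N/B\ra\qquad\text{for }A\subset M,\ B\subset N.
\end{equation}

\paragraph{Exceptional bases.}
An {\em exceptional vector of color $i$} is an element $x=x\varepsilon_i$ with $\chi(x,x)=\varepsilon_i$. An {\em exceptional basis} is a sequence of such vectors with $L=\la x_1R,\dots,x_nR\ra$. Equivalence is defined as in the Introduction. Let $\Bc(L)$ be the set of equivalence classes. For a sublattice $A\subset L$ we have a product
\[
\Bc(A)\times\Bc(L/A)\to\Bc(L),\qquad(a,b)\mapsto a*b,
\]
obtained by lifting $b$ to ${}^\perp A$ and writing it after $a$.

\begin{lem}\label{elem}
(a) Two exceptional orderings of the same set of vectors are equivalent.

(b) Let $a$ be a subsequence of an exceptional basis $e$, and let $A$ be its span. Then $e$ is equivalent to bases $(a,e')$ and $(e'',a)$, where $e'$ and $e''$ are congruent modulo $A$ to the sequence of the remaining vectors.

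(c) The product has the following properties:
\begin{align}
(a*b)*c&=a*(b*c)&&\text{for }A\subset A'\subset L,\label{ass}\\
a*b&=b*a&&\text{for }L=\la A,B\ra .\label{com}
\end{align}
In \eqref{com} we identify $B=L/A$ on the left and $A=L/B$ on the right.
\end{lem}

\pf In (a), the orderings are connected by transpositions of adjacent orthogonal vectors, and these are mutations. For (b), move the remaining vectors through the members of $a$, to the right or to the left. Property \eqref{ass} is clear, and \eqref{com} follows from (b). \qed

\subsection{Virtual bases}

\paragraph{Definition.}
Consider triples $(M,m,c)$, where $M\supset L$ is a lattice, $m\in\Bc(M)$ and $c\in\Bc(M/L)$. We think of such a triple as the difference $m-c$. An {\em enlargement} of it is a triple
\[
(M',\,m*d,\,c*d),\qquad M'\supset M,\quad d\in\Bc(M'/M).
\]
By \eqref{ass}, enlargements can be composed. Any two enlargements $\la M,F'\ra$ and $\la M,F''\ra$ have a common one. Indeed, take $\la M,F',F''\ra$ with zero gluing between $F'$ and $F''$, and apply \eqref{com}. Therefore having enlargements which are isomorphic over $L$ is an equivalence relation.

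\begin{defi}
A {\em virtual basis} of $L$ is an equivalence class of triples $(M,m,c)$. The set of virtual bases is denoted by $\Vc(L)$.
\end{defi}

A basis $e$ gives the virtual basis $(L,e,\emptyset)$. By construction, two bases give the same virtual basis if and only if they are stably equivalent. The isometry $-1$ acts trivially on $\Vc(L)$, because it extends to $M$ and sign changes are allowed.

\paragraph{The product.}
\begin{prop}\label{prod}
The product of bases extends to a product $\Vc(A)\times\Vc(L/A)\to\Vc(L)$ which is natural under isometries and satisfies \eqref{ass} and \eqref{com}.
\end{prop}

\pf {\bf Step 1: construction.} Let $L=\la A,B\ra$, and let $(M,m,c)$ and $(N,n,d)$ be triples for $A$ and $B$. Extend the gluing from $A\times B$ to $M\times N$. By \eqref{quot} we get a triple
\begin{equation}\label{triple}
(\la M,N\ra,\ m*n,\ c*d)
\end{equation}
for $L$. Suppose we enlarge one of the given triples by a class $h$ and extend the gluing further. Then \eqref{triple} is enlarged by $h$. For $N$ this is \eqref{ass}. For $M$ it follows from
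\[
(m*h)*n=n*(m*h)=(n*m)*h
\]
and the same identity for $c,d$.

\smallskip
{\bf Step 2: independence of the gluing.} Given two extensions, there is a third which agrees with the first on $M\times B$ and with the second on $A\times N$. So consider extensions $\gamma,\gamma'$ which agree on $M\times B$. The other case is treated in the same way, with $M$ in place of $N$.

Let $D$ be a copy of $N/B$, with projection $x\mapsto\ol x$. Form $\wt N=\la D,N\ra$ with gluing $\chi(u,x)=\chi_D(u,\ol x)$. The maps $j(x)=x$ and $j'(x)=x-\ol x$ identify $N$ isometrically with ${}^\perp D$ and $D^\perp$ respectively. They agree on $B$ and present $\wt N$ as the pushout of modules $N\oplus_BN$. By \eqref{com},
\[
j(n)*d=d*n=j'(n)*d\quad\text{in }\Bc(\wt N),
\]
and likewise $j(d)*d=j'(d)*d$ in $\Bc(\wt N/B)$. So one and the same triple on $\wt N$ is an enlargement of $(N,n,d)$ along both $j$ and $j'$. There is a gluing on $M\times\wt N$ restricting to $\gamma$ along $j$ and to $\gamma'$ along $j'$. By Step 1, it gives a common enlargement of the two triples \eqref{triple}.

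\smallskip
{\bf Step 3: the two orthogonals.} Given $A\subset L$, we can apply the construction to $\la A,{}^\perp A\ra$ or to $\la A^\perp,A\ra$. We claim that the results agree. Put $B={}^\perp A$, and define $p:B\to A$ by $b-p(b)\in A^\perp$. Choose the gluing so that $\chi(x,b)=\chi_M(x,p(b))$ on $M\times B$. Then $\la M,N\ra=\la M^\perp,M\ra$, and the canonical isometry $N\to M^\perp$ sends $b$ to $b-p(b)$. By \eqref{com}, the triple \eqref{triple} represents both products.

The claim gives \eqref{com} for virtual bases. For \eqref{ass}, write $L=\la A,B,C\ra$. Both sides are then represented by a single gluing of three triples. \qed

\paragraph{Cancellation.}
\begin{lem}\label{canc}
Let $A\subset L$ and $c\in\Bc(L/A)$. Then $\alpha\mapsto\alpha*c$ is a bijection $\Vc(A)\to\Vc(L)$. Its inverse is $\rho(M,m,d)=(M,m,c*d)$.
\end{lem}

\pf Let $\alpha=(M,m,d)$ and $L=\la A,C\ra$. Then $\rho(\alpha*c)=(\la M,C\ra,m*c,c*d)$. By \eqref{com} this is an enlargement of $\alpha$.

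Conversely, let $\varphi=(M,m,d)\in\Vc(L)$, and now write $L=\la C,A\ra$. Take a copy $\iota:D\to C$ of $C$. We compute $\rho(\varphi)*c$ in $P=\la D,M\ra$, with the gluing $\chi(u,x)=\chi_M(\iota u,x)$. The copy of $L$ to be used is $L'=\la D,A\ra$, and $P/L'=M/A$.

Put $K=\{u-\iota u\mid u\in D\}$. Then $P=\la M,K\ra$, so $K\simeq D$ carries a class $c_K$. Direct substitution gives $\chi(L',K)=0$. Hence the canonical isometry $\sigma:M\to P/K\to{}^\perp K$ takes $L$ to $L'$ in the tautological way.

The class on $P$ is $m*c_K=\sigma(m)*c_K$. The identification $M/A=P/L'$ sends $\iota u$ to $-(u-\iota u)$, so the class on $P/L'$ is $c_K*d=\sigma(d)*c_K$. Thus $\rho(\varphi)*c$ is an enlargement of $\varphi$ along $\sigma$. \qed

\begin{prop}\label{tors}
(a) $W=\Vc(0)$ is an abelian group, and each non-empty $\Vc(L)$ is a $W$-torsor. The product is $W$-equivariant in each variable.

(b) If $\Vc(L)\neq\emptyset$ and $\beta\in\Vc(L/A)$, then $\alpha\mapsto\alpha*\beta$ is a bijection $\Vc(A)\to\Vc(L)$.
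\end{prop}

\pf (a) By Proposition \ref{prod}, $W$ is a commutative monoid which acts on each $\Vc(L)$ compatibly with products. Let $\varphi=(M,m,c)\in\Vc(L)$. Lemma \ref{canc} gives $\varphi*c=m$. It also shows that $*c:\Vc(L)\to\Vc(M)$ and $*m:W\to\Vc(M)$ are bijective. So $*\varphi:W\to\Vc(L)$ is bijective. For $L=0$ this says that $W$ is a group.

(b) By (a), it suffices to show that $\Vc(A)\neq\emptyset$. Write $L=\la A,B\ra$ and $\beta=(N,n,d)$, and form $P=\la A,N\ra\supset L$. Both $P/L$ and $P/A$ have exceptional bases. So $\Vc(L)\simeq\Vc(P)\simeq\Vc(A)$. \qed

\medskip
The set $W$ is the set $W(R)$ of the Introduction. For bases $e,e'$ of $L$, let $w(e,e')\in W$ be the class of the triple $(L,e',e)$. Then $e'=w(e,e')*e$ in $\Vc(L)$. So $w(e,e')=0$ if and only if $e$ and $e'$ are stably equivalent. This proves the first two assertions of Theorem \ref{A}.

\section{Virtual bases and the Steinberg group}

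\subsection{The central extension}

\paragraph{Gluing along the diagonal.}
For $x\in\GL_n(R)$ let $[x]$ be the lattice $R^n$ with the form $u^\dagger xv$. Given $x,t,y\in\GL_n(R)$, put
\[
M(x,t,y)=\la[x],[y]\ra\quad\text{with gluing matrix }\ xt^{-1}y-x-y .
\]
The diagonal $\Delta=\{(u,u)\}$ is the lattice $[xt^{-1}y]$. A vector $(u,v)$ lies in $\Delta^\perp$ exactly when $yv=t(v-u)$. In that case $\chi((0,s),(u,v))=s^\dagger t(v-u)$. So the coordinate $v-u$ identifies $M(x,t,y)/\Delta$ with $[t]$.

Let $\xi,\tau,\eta$ be virtual bases of $[x],[t],[y]$. By Proposition \ref{tors}(b), there is a unique $\{\xi,\tau,\eta\}\in\Vc([xt^{-1}y])$ such that
\[
\{\xi,\tau,\eta\}*\tau=\xi*\eta\quad\text{in }\Vc(M(x,t,y)).
\]

\begin{prop}\label{heap}
We have $\{\xi,\tau,\tau\}=\xi=\{\tau,\tau,\xi\}$ and
\[
\{\{\xi,\tau,\eta\},\tau',\zeta\}=\{\xi,\tau,\{\eta,\tau',\zeta\}\}.
\]
\end{prop}

\pf We have $M(x,y,y)=\la[y],\Delta\ra$ and $M(x,x,y)=\la\Delta,[x]\ra$. So the first two identities follow from \eqref{com} and the triviality of the action of $-1$.

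For the third, let $\tau',\zeta$ belong to $[t'],[z]$. Put $p=xt^{-1}y$, $q=yt'^{-1}z$ and $h=xt^{-1}q$. Form $M=\la[x],[y],[z]\ra$ with gluings
\[
\gamma_{12}=p-x-y,\qquad\gamma_{23}=q-y-z,\qquad\gamma_{13}=h-p-q+y .
\]
It contains the sublattices
\[
M_{12}=\{u_1=u_2\}=M(p,t',z),\qquad M_{23}=\{u_2=u_3\}=M(x,t,q),
\]
which meet in the diagonal $\Delta=[h]$. The coordinate $u_2-u_1$ identifies $M/M_{12}$ and $M_{23}/\Delta$ with $[t]$. The coordinate $u_3-u_2$ identifies $M/M_{23}$ and $M_{12}/\Delta$ with $[t']$. Computing along the two flags gives
\[
\{\{\xi,\tau,\eta\},\tau',\zeta\}*(\tau'*\tau)=\xi*\eta*\zeta
=\{\xi,\tau,\{\eta,\tau',\zeta\}\}*(\tau*\tau').
\]
By \eqref{com} and cancellation, it remains to show that $M/\Delta=\la M_{12}/\Delta,M_{23}/\Delta\ra$. A vector $u\in\Delta^\perp$ satisfies $xu_1+(p-x)u_2+(h-p)u_3=0$, that is,
\[
yu_2+(q-y)u_3=t(u_2-u_1).
\]
Hence $\chi((0,s,s),u)=s^\dagger t(u_2-u_1)$. This vanishes when $u\in M_{12}$, as required. \qed

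\paragraph{The group law.}
Let $u_\alpha$ be the {\em standard vectors} of $R^n$, having one entry $\varepsilon_i$ and all other entries zero. They form an exceptional basis $\one$ of $[1]$. Let $G_n$ be the set of $x\in\GL_n(R)$ with $\Vc([x])\neq\emptyset$, and let $\wt G_n$ be the disjoint union of the sets $\Vc([x])$.

By Proposition \ref{heap}, the rule $\xi\circ\eta=\{\xi,\one,\eta\}$ makes $\wt G_n$ a group with unit $\one$ and inverse $\{\one,\xi,\one\}$. Moreover,
\begin{equation}\label{tern}
\{\xi,\tau,\eta\}=\xi\circ\tau^{-1}\circ\eta .
\end{equation}
So $G_n$ is a subgroup of $\GL_n(R)$. By Proposition \ref{tors}(a), $\wt G_n$ is a central extension of $G_n$ by $W$. The construction commutes with orthogonal sums, by \eqref{ass} and \eqref{com}. Adding standard vectors and passing to the limit over $n$, we get a central extension $\wt G\to G\subset\GL(R)$ by $W$.

\paragraph{Triangular matrices.}
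Write $x_{\alpha\beta}=u_\alpha^\dagger xu_\beta$. For a total order $\sigma$ on the standard vectors, let $T_\sigma$ be the group of $x$ such that $x_{\alpha\beta}=0$ for $\alpha>\beta$ and each $x_{\alpha\alpha}$ is the idempotent of the color of $\alpha$. For $x\in T_\sigma$, the standard vectors form an exceptional basis of $[x]$. By Lemma \ref{elem}(a), its class $\wt x\in\wt G$ does not depend on $\sigma$.

\begin{prop}\label{tri}
For $x,y\in T_\sigma$ we have $\wt x\circ\wt y=\wt{xy}$.
\end{prop}

\pf Let $u_\alpha,v_\alpha$ be the standard vectors of the two summands of $M(x,1,y)$. The gluing $xy-x-y$ is triangular with diagonal $-1$. So the interleaved ordering $(u_1,v_1,u_2,v_2,\dots)$ is exceptional too. Mutate each pair $(u_\alpha,v_\alpha)$ to $(u_\alpha+v_\alpha,u_\alpha)$. The vectors $u_\alpha+v_\alpha$ are the standard vectors of $\Delta=[xy]$. The $u_\alpha$ project to minus the standard vectors of the quotient $[1]$. Lemma \ref{elem}(b) now gives $\wt x*\wt y=\wt{xy}*\one$. \qed

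\subsection{Comparison with the Steinberg group}

\paragraph{The homomorphism $\pi$.}
The group $G$ contains all elementary matrices, hence the group $E(R)$. Let $\wt E\subset\wt G$ be the preimage of $E(R)$. Since $\St(R)$ is the universal central extension of $E(R)$, there is a unique homomorphism
\[
\pi:\St(R)\to\wt E
\]
over $E(R)$. Its image is the commutator subgroup of $\wt E$.

\begin{lem}\label{image}
For $x\in T_\sigma$, the element $\wt x$ lies in the image of $\pi$. If $r=1$, then $\wt x=\pi(\hat x)$, where $\hat x$ is the canonical lift.
\end{lem}

\pf The group $T_\sigma$ is generated by the matrices $e_{\alpha\beta}(a)$ with a single non-zero off-diagonal entry. Choose a standard vector $\gamma$ in a new copy of $R$, of the same color $i$ as $\beta$. Then $e_{\alpha\beta}(a)=[e_{\alpha\gamma}(a),e_{\gamma\beta}(\varepsilon_i)]$. The last two matrices are elementary, and all three are triangular for a common order. By Proposition \ref{tri}, the same relation holds in $\wt E$. Both claims follow, since a commutator in a central extension does not depend on the lifts. \qed

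\paragraph{Change of coordinates.}
An invertible matrix $g$ is an isometry $[g^\dagger xg]\to[x]$. Let $\xi^g$ be the pullback of $\xi\in\Vc([x])$.

\begin{prop}\label{cong}
If $\hat g\in\St(R)$ lies over $g$ and $\xi\in\wt E$, then $\xi^g=\pi(\hat g^\dagger)\circ\xi\circ\pi(\hat g)$.
\end{prop}

\pf The ternary operation is natural under isometries. By \eqref{tern}, the map $\xi\mapsto(\one^g)^{-1}\circ\xi^g$ is therefore an automorphism of $\wt E$. It is the identity on $W$ and covers $x\mapsto g^{-1}xg$. So it differs from conjugation by $\pi(\hat g)$ by a homomorphism $E(R)\to W$. This homomorphism is trivial, since $E(R)$ is perfect. It follows that
\[
\xi^g=\delta(\hat g)\circ\pi(\hat g^\dagger)\circ\xi\circ\pi(\hat g),
\]
with $\delta(\hat g)\in W$ independent of $\xi$. As $(\xi^g)^h=\xi^{gh}$, the map $\delta$ is a homomorphism. It is trivial because $\St(R)$ is perfect. \qed

\begin{cor}\label{key}
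Let $e,e'$ be exceptional bases of $L$, each with $n$ vectors of every color. View them as isomorphisms $R^n\to L$, with Gram matrices $S,S'$, and write $e'=eg$. If $g\in E(R)$, then
\[
w(e,e')=\wt{S'}\circ\bigl(\pi(\hat g^\dagger)\circ\wt S\circ\pi(\hat g)\bigr)^{-1}\in\pi(K_2(R)).
\]
\end{cor}

\pf In the coordinates given by $e'$, the two virtual bases are $\wt{S'}$ and $\wt S^g$. Apply Proposition \ref{cong} and Lemma \ref{image}. \qed

\subsection{Proof of Theorem \ref{A}}

In this section $R$ is commutative and $r=1$. Let $\ol K_2$ and $\ol\St$ be the quotients of $K_2(R)$ and $\St(R)$ by the central subgroup $\{z^\dagger z\mid z\in K_2(R)\}$. Proposition \ref{cong} with $\hat g=z$ shows that $\pi$ factors through $\ol\St$.

\paragraph{Liftings of lattices.}
The group $E(R)$ acts on the set $\ol\St$ by $\hat x\mapsto\hat g^\dagger\hat x\hat g$. Diagonal matrices with entries $\pm1$ act by changing the signs of the generators. Such a matrix lies in $E(R)$ only if its determinant is $1$, and then the two actions agree by (S2) of the Appendix. So we get an action $\hat x\mapsto\hat x^g$ of the group $E^\pm$ of matrices whose class in $K_1(R)$ is $\pm1$. Permutation matrices act by relabelling the generators.

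A {\em lifting} of a lattice $L$ is a pair $(u,\hat x)$, where $u$ is any ordered $R$-basis of $L$ and $\hat x\in\ol\St$ lies over its Gram matrix. We identify $(u,\hat x)$ with $(ug,\hat x^g)$ for $g\in\GL_n(R)\cap E^\pm$. If $L=\la A,B\ra$ has gluing matrix $\gamma$, we define the product of liftings, in the block notation of the Appendix, by
\[
(u,\hat x)\cdot(v,\hat y)=\bigl((u,v),\ \hat y_2\,X_{12}(\gamma)\,\hat x_1\bigr).
\]
By (S3), this product is well defined and associative.

An exceptional basis $e$ gives the lifting $\ell(e)=(e,\hat S)$, which is the product of the liftings $(e_i,1)$. It depends only on the class of $e$. Indeed, sign changes cause no difficulty, and by associativity it is enough to consider a mutation in rank $2$. There $\hat S=x_{12}(a)$. Acting by $x_{12}(-a)$ gives $x_{21}(-\ol a)$, and transposing the two vectors gives the lifting of the mutated basis.

\paragraph{The two invariants.}
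Let $e'=eg$. The class of $g$ in $K_1(R)/\{\pm1\}$ is unchanged by mutations and enlargements. It defines a homomorphism from $W$ to the last group in Theorem \ref{A}, since $S'=g^\dagger Sg$ and $S,S'\in E(R)$. Let $W_0$ be its kernel.

If $g\in E^\pm$, then $\ell(e')=\kappa(e,e')\,\ell(e)$ for a unique $\kappa(e,e')\in\ol K_2$. As $\ell$ is multiplicative, $\kappa$ is unchanged by enlargements and defines a homomorphism $W_0\to\ol K_2$. Corollary \ref{key} and Lemma \ref{image} say that $\pi\circ\kappa$ is the identity of $W_0$. So $\kappa$ is injective.

\paragraph{Realization of the invariants.}
\begin{lem}\label{real}
Let $\hat x$ be a word in the generators $x_{ij}(a)$ with $i,j\leq n$. There are a lattice $M=\la C,[x]\ra$ and exceptional bases $m$ of $M$ and $f$ of $C$ such that $\ell(m)=\ell(f)\cdot\hat x$. Here $\hat x$ is viewed as a lifting of $[x]$.
\end{lem}

\pf We first show that, for two such words, the lifting $\hat x\cdot\hat y$ of $M(x,1,y)$ equals the lifting $1\cdot(\hat x\hat y)$ of $\la\Delta^\perp,\Delta\ra$. Put $\hat h=X_{21}(1)X_{12}(y^{-1}-1)$. The two block columns of $h$ are the standard bases of $\Delta=[xy]$ and of $\Delta^\perp\simeq[1]$.

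The element $\omega=X_{12}(-1)X_{21}(1)X_{12}(-1)$ satisfies $\hat y_2\,\omega=\omega\,\hat y_1$ by (S2). Using (S3), we get
\begin{align*}
X_{12}(1)\,\bigl(\hat y_2X_{12}(xy-x-y)\hat x_1\bigr)\,\hat h
&=\hat x_1\,\hat y_2\,X_{12}(y)\,\omega\,X_{12}(y^{-1})\\
&=\hat x_1\,X_{12}(1)\,\omega\,X_{12}(1)\,\hat y_1\\
&=\hat x_1\,X_{21}(1)\,\hat y_1 .
\end{align*}
Since $\hat h^\dagger$ has the form $X_{21}(a)X_{12}(1)$, the action of $h$ turns our lifting into one of the form $(\hat x\hat y)_1X_{21}(a')$. Exchanging the blocks gives the assertion.

Now argue by induction on the length of the word. For the empty word take $C=0$. Suppose that $M,m,f$ are given for $\hat x$, and let $\hat y$ be a generator. The lifting $\hat y$ comes from an exceptional basis $\wt y$ of $[y]$. Form $\la C,[x],[y]\ra$, with the last two terms glued as in $M(x,1,y)$. Then
\[
\ell(m,\wt y)=\ell(f)\cdot\hat x\cdot\hat y=\ell(f,\one)\cdot(\hat x\hat y).\qed
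\]

Apply the lemma to $\hat x=z\in K_2(R)$. Then $[x]=[1]$, and $\kappa((f,\one),m)$ is the class of $z$. So $\kappa$ is surjective.

Next, let $g$ be an invertible matrix with $g^\dagger g\in E(R)$. After increasing $n$, apply the lemma to a lift of $x=g^\dagger g$. The columns of $g^{-1}$ form an exceptional basis of $[x]$. Together with $f$, they give a basis of $M$ whose transition matrix to $m$ has the class of $g$ in $K_1(R)/\{\pm1\}$. This proves exactness of the sequence.

Finally, $K_1(\ZZ)=\{\pm1\}$ and $K_2(\ZZ)=\ZZ/2$, so $W(\ZZ)=\ZZ/2$. For a field with trivial involution, the last group of the sequence is trivial, and $z^\dagger z=1$ by (S4). Theorem \ref{A} is proved. \qed

\begin{ex}
Over $\ZZ$ we can compute $\kappa$ by means of $K_2(\ZZ)\simeq\pi_1\operatorname{SL}(\RR)$. Let $\iota$ be an isometric involution of $L$, with $(-1)$-eigenspace $L_-\subset L\otimes\RR$. Then $\kappa(e,\iota e)$ is non-trivial exactly when $\det(\chi|_{L_-})<0$.

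Indeed, after adding an orthogonal exceptional vector on which $\iota=-1$, we can assume that $\dim L_-$ is even. Join $1$ to $\iota$ by rotations $g_t$ in complementary planes of $L_-$. Then $\kappa$ is the class of the loop $g_t^\dagger Sg_t$. Deform the Gram matrix of $L_-$ to $\operatorname{diag}(1,\dots,1,\pm1)$. The loop becomes constant for the sign $+$, and makes one full turn for the sign $-$.

For instance, take the plane blown up in $10$ points, and let $\iota$ act on $c_1$ by fixing the canonical class and negating its orthogonal complement. This is the involution behind Krah's phantom \cite{Kr2}. Here $\chi|_{L_-}$ is symmetric of signature $(9,1)$. So $w(e,\iota e)$ generates $W(\ZZ)$.
\end{ex}

\section{Thom--Sebastiani stabilization}

\subsection{Vanishing subgroups and the associated order}

\paragraph{Explicit form of the invariant.}
Let $e=(e_1,\dots,e_r)$ be an exceptional basis of an integral lattice $L$. Give the edge $\{i,j\}$ of the complete graph the weight $\chi(e_i,e_j)+\chi(e_j,e_i)$. Let $I_{ij}\subset\ZZ$ be the ideal generated by the products of weights along all paths from $i$ to $j$. Thus
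\[
I_{ii}=\ZZ,\qquad I_{ij}=I_{ji},\qquad I_{ij}I_{jk}\subset I_{ik}.
\]
The formula for the reflections gives
\[
L_j=\bigoplus_iI_{ij}\,e_i .
\]
In particular, $e$ is primitive if and only if, for each prime $p$, the edges of weight prime to $p$ form a connected graph. Tight bases are primitive.

A mutation replaces one vector by its reflection in another. So it preserves the monodromy group and the collection of the $L_j$. For a tensor product $e\otimes q$, the ideals are the products of the ideals of the factors. Hence its vanishing subgroups are the $L_j\otimes Q_t$. We recover $L_j$ from $L_j\otimes Q_t$ by applying all integral linear functionals to the second factor. This proves (i)$\Rightarrow$(ii) in Theorem \ref{B}. The implication (iii)$\Rightarrow$(i) is clear.

\paragraph{The obstruction has finite order.}
Assume (ii), and index the vectors of $e'$ so that $L'_j=L_j$. This indexing need not be their exceptional order. Consider the ring
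\[
\Lambda=\{x\in\operatorname{Mat}_r(\ZZ)\mid x_{ij}\in I_{ij}\},
\]
with transposition as the anti-involution and the diagonal matrix units as the $\varepsilon_i$. It contains the Gram matrix $S$ of $e$ and the transition matrix $g$ from $e$ to $e'$. By the Cayley--Hamilton theorem it contains their inverses. As $g^\dagger Sg\in\Lambda$, the ideals of $e'$ are contained in those of $e$. By symmetry they are equal.

The functor $M\mapsto M\otimes_\Lambda\ZZ^r$ takes $\Lambda$-lattices to integral ones and commutes with mutations. Under it, a $\Lambda$-lattice with an exceptional basis is the same as an integral lattice with a colored exceptional basis, in which vectors of colors $i$ and $j$ pair into $I_{ij}$. Our $L$ comes from the $\Lambda$-lattice $[S]$, and $e,e'$ come from its bases $(\varepsilon_j)$ and $(g\varepsilon_j)$.

\begin{prop}\label{finite}
The element $w(e,e')\in W(\Lambda)$ has finite order.
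\end{prop}

\pf The ring $\Lambda$ is an order in a product of matrix algebras over $\QQ$. For an order in a semisimple $\QQ$-algebra, the group $K_2$ is finite \cite{Ku}. The group $K_1$ is finitely generated, and its rank is the number of simple factors of $\Lambda\otimes\RR$ minus that of $\Lambda\otimes\QQ$ \cite{Ba}. So $K_1(\Lambda)$ is finite in our case, and $g^{\oplus m}\in E(\Lambda)$ for some $m\geq1$. By Corollary \ref{key}, $m\cdot w(e,e')$ lies in the finite group $\pi(K_2(\Lambda))$. \qed

\medskip
Let $\nu$ be this order. If $e$ and $e'$ are primitive, we use instead the ring $\Lambda=\ZZ$, with a single color and the single ideal $\ZZ$. Then we can take $\nu=2$ by Theorem \ref{A}.

Fix a tight basis $b$ of length divisible by $\nu$. Put
\[
a=e\otimes b,\qquad a'=e'\otimes b,
\]
and let $A$ be the lattice that they span. It is glued from copies of $L$, one for each vector of $b$. So $w(a,a')=0$ by Proposition \ref{tors}(a). Hence there is a lattice $M=\la A,F\ra$, defined over $\Lambda$, with a basis $f=(f_1,\dots,f_l)$ of $F$ such that
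\begin{equation}\label{stab}
(a,f)\sim(a',f).
\end{equation}
From now on all lattices are viewed as integral. Since $b$ is primitive, the bases $a$ and $a'$ have the following property:
\begin{itemize}
\item[$(*)$] Every color occurs, and the ideal of paths between any two vectors of colors $i$ and $j$ is exactly $I_{ij}$.
\end{itemize}

\subsection{Universality of tensor powers}

\paragraph{Realizing a stabilization in a product.}
\begin{prop}\label{univ}
There is an exceptional basis $q=(q_0,\dots,q_m)$ such that
\[
(a\otimes q_0,\ a\otimes q_1,\dots,a\otimes q_m)\ \sim\
(a'\otimes q_0,\ a\otimes q_1,\dots,a\otimes q_m).
\]
The same holds, for another $q$, with $a$ and $a'$ interchanged.
\end{prop}

\pf We construct $q$ so that mutations of the last $m$ blocks produce a copy of $f$.

Call a vector of $A$ {\em available} if it belongs to some basis equivalent to $a$. A {\em chain} is a sequence $z_0,\dots,z_k$ of available vectors, and its {\em weight} is $\prod\chi(z_{i-1},z_i)$. Repeating a vector does not change the weight. Suppose that $x$ precedes $y$ in $a$, and put $s=\chi(x,y)$. By Lemma \ref{elem}(b), the vector $y-sx$ is available. The chains $(x,y)$ and $(y,\,y-sx,\,x)$ have weights $s$ and $-s$. By $(*)$, for any $x,y\in a$ of colors $i,j$, every element of $I_{ij}$ is therefore an integral combination of weights of chains from $x$ to $y$.

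We build a labelled directed graph, starting with {\em principal} nodes $0,1,\dots,l$. The node $t\geq1$ carries a vector $y_t\in a$ of the same color as $f_t$. We add paths with new interior nodes in two ways.
\begin{itemize}
\item[(1)] For $1\leq s<t$, write $\chi(f_s,f_t)$ as a combination of weights of chains $(y_s,z_1,\dots,z_p,y_t)$ with $p\geq1$. For each chain, add a path from $s$ to $t$ whose interior nodes carry $z_1,\dots,z_p$.
\item[(2)] For $t\geq1$, write $\chi(-,f_t)|_A=\sum_{x\in a}c_x\,\chi(-,x)$. If $x$ and $f_t$ have colors $i$ and $j$, then $c_x\in I_{ij}$, as one sees by inverting the unitriangular Gram matrix of $a$. Write $c_x$ as a combination of weights of chains $(x=z_1,\dots,z_p,y_t)$. For each chain, add a path from $0$ to $t$ whose interior nodes carry $z_1,\dots,z_p$.
\end{itemize}
In both cases, label the first arrow of the path by $(-1)^p$ times the coefficient of the chain, and the other arrows by $1$. Order the nodes compatibly with the arrows and with the numbering of the principal nodes. Let $q$ be the exceptional basis indexed by the nodes whose off-diagonal pairings are the labels, and are zero where there is no arrow.

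By mutations inside each block $a\otimes q_v$, $v\neq0$, we can make it contain $z_v\otimes q_v$, where $z_v$ is the vector carried by $v$. Let $P$ be spanned by these vectors and by $A\otimes q_0$. Let $Z\subset P$ be spanned by the vectors at the interior nodes, and let $\Gamma$ be their Gram matrix. The form on $P/Z$ is
\[
\chi(x,y)-\chi(x,Z)\,\Gamma^{-1}\chi(Z,y).
\]
Expand $\Gamma^{-1}$ as a geometric series. A path with $p$ interior nodes then contributes $(-1)^p$ times the product of the pairings along it. By our choice of labels, $P/Z$ is isometric to $M$, with $x\otimes q_0\mapsto x$ and $y_t\otimes q_t\mapsto f_t$.

Apply Lemma \ref{elem}(b) twice to the last $m$ blocks. First bring the vectors $z_v\otimes q_v$ to the front. Then move the principal ones to the left of the interior ones. The block $A\otimes q_0$ and the next $l$ vectors now span the orthogonal $Z^\perp\subset P$, which is a copy of $M$. So the claim follows from \eqref{stab}. The argument is symmetric in $a$ and $a'$. \qed

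\paragraph{Every Stokes matrix occurs in a tensor power.}
\begin{prop}\label{cube}
Let $q=(q_0,\dots,q_m)$ be any integral exceptional basis. For all large $k$, the basis $b^{\otimes k}$ is equivalent to one with an initial segment having the same Gram matrix as $q$.
\end{prop}

\pf A finite poset $P$ gives a lattice $\ZZ P$ with the form $\zeta(x,y)=1$ for $x\leq y$ and $\zeta(x,y)=0$ otherwise. Any linear extension of $P$ is an exceptional basis. After a sign change, $b$ contains two vectors with pairing $1$. So $b^{\otimes k}$ contains, as a subsequence, the basis given by the poset of subsets of a $k$-element set. Every finite poset embeds into the latter for large $k$.

Suppose that $P$ contains a chain $p_0<\dots<p_m$. The quotient of $\ZZ P$ by the other elements has Gram matrix inverse to the restriction of the M\"obius matrix $\zeta^{-1}$ to this chain. By Lemma \ref{elem}(b), it suffices to show that this restriction can be any unitriangular matrix.

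Start with the chain itself. Given $s<t$, adjoin a poset $Z$, imposing $p_s<z<p_t$ for all $z\in Z$ and no other relations except their consequences. Let $\mu$ be the sum of the entries of the M\"obius matrix of $Z$. The restriction of the new M\"obius matrix to the old elements is
\[
(\zeta-\mu\,\zeta E_{st}\zeta)^{-1}=\zeta^{-1}+\mu E_{st}.
\]
Here $E_{st}$ is the matrix unit, and we have used $E_{st}\zeta E_{st}=0$. For a single point, $\mu=1$. For two minimal elements lying below each of three maximal ones, $\mu=5-6=-1$. So each entry above the diagonal can be changed by $\pm1$, independently of the others. \qed

\paragraph{Proof of Theorem \ref{B}.}
Let $c=b^{\otimes k}$, a tight basis of some length $n$. Assign to each vector $c_t$ one of the labels $a,a'$. Writing the corresponding blocks $a\otimes c_t$ or $a'\otimes c_t$ in order, we get an exceptional basis. By \eqref{com}, its class is unchanged if we mutate $c$ and let the labels follow the vectors.

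If $\chi(u,v)=1$, three successive mutations give
\[
(u,v)\mapsto(v-u,\,u)\mapsto(v,\,v-u)\mapsto(-u,\,v).
\]
They restore the pair up to sign, and they exchange the two labels. Any two vectors of $c$ with pairing $\pm1$ can be made adjacent by Lemma \ref{elem}(b). So their labels can be exchanged, after which the preparatory mutations are undone.

As $c$ is tight, the class of our basis depends only on the number $j$ of labels $a'$. Denote it by $\beta_j$. It can be computed from any basis equivalent to $c$, with any placement of the labels.

Let $q,q'$ be the two bases of Proposition \ref{univ}, of lengths $d,d'$. Take $k$ so large that Proposition \ref{cube} applies to both, and that $n\geq d+d'$. Using a basis which begins with $q$, we get $\beta_j=\beta_{j+1}$ for $0\leq j\leq n-d$. Using one which begins with $q'$, we get the same for $d'-1\leq j\leq n-1$. Hence $\beta_0=\beta_n$, that is,
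\[
e\otimes b^{\otimes(k+1)}\sim e'\otimes b^{\otimes(k+1)}.
\]
This proves (ii)$\Rightarrow$(iii) and the last assertion of the theorem. \qed

\subsection{Applications to projective varieties}

\paragraph{Full collections with prescribed classes.}
Let $Y$ be the plane blown up in $m\geq1$ points, with exceptional curves $C_i$. The full exceptional collection
\[
(\mathcal O_{C_1}(-1),\dots,\mathcal O_{C_m}(-1),\ \mathcal O,\ \mathcal O(1),\ \mathcal O(2))
\]
gives a basis $b_Y$ of length $m+3$. It is tight, since $\chi(\mathcal O_{C_i}(-1),\mathcal O(j))=-1$.

\begin{cor}\label{full}
Let $X$ be a smooth projective variety with a full exceptional collection, and let $e$ be its basis of $K_0(X)$. Let $e'$ be any exceptional basis with the same vanishing subgroups. Then, for some $Y$ and all large $k$, the basis $e'\otimes b_Y^{\otimes k}$ consists of the classes of a full exceptional collection on $X\times Y^k$. If $e$ is primitive, one can take $Y=\FF_1$.
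\end{cor}

\pf The exterior product of full exceptional collections is full and exceptional. Mutations and sign changes of bases lift to mutations and shifts of collections. Apply Theorem \ref{B}. \qed

\begin{ex}\label{proj}
Let $X=\PP^{p-1}$ with $p$ prime, and let $e=(\mathcal O,\dots,\mathcal O(p-1))$. Then $e'$ satisfies the conditions of Theorem \ref{B} if and only if, up to order, $e'_j\equiv\pm e_j\pmod p$ for all $j$.

To see this, note that modulo a prime $\ell\neq p$ the Serre operator is a single Jordan block. So $L/\ell L$ has no orthogonal decomposition, and the ideals of any exceptional basis are prime to $\ell$. The pairings $\binom{p-1+d}{d}$, $0<d<p$, are divisible by $p$ exactly once. Hence $L_j=\ZZ e_j+pL$. If $L'_j=L_j$, the congruence follows from $\chi(e'_j,e'_j)=1$.

Conversely, the skew form $\chi(x,y)-\chi(y,x)$ is divisible by $p$. So its value modulo $p^2$ depends only on $x,y$ modulo $p$. If the congruences hold, the edge weights of $e'$ are therefore also divisible by $p$ exactly once, and $L'_j=L_j$.
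\end{ex}

\paragraph{Gamma conjecture II.}
Let $X$ be a Fano variety whose quantum cohomology is convergent and semisimple at some point. A choice of an admissible phase gives an {\em asymptotic basis} of $H^\bullet(X,\CC)$, whose Gram matrix is the Stokes matrix of the quantum connection \cite{GGI}. Gamma conjecture II refines Dubrovin's conjecture \cite{Du}. It says that this basis has the form $\widehat\Gamma_X\operatorname{Ch}(E_i)$ for a full exceptional collection $(E_i)$. Its $K$-theoretic form asks only for an exceptional basis $e'$ of $K_0(X)$ in place of $(E_i)$.

\begin{cor}\label{gamma}
Suppose that $X$ satisfies the $K$-theoretic form of Gamma conjecture II with a primitive basis $e'$. Suppose also that $X$ has some full exceptional collection whose basis is primitive. Then Gamma conjecture II holds for $X\times\FF_1^k$ for all large $k$.
\end{cor}

\pf The conjecture holds for the toric surface $\FF_1$ \cite{FZ}, and all exceptional bases of $K_0(\FF_1)$ are equivalent \cite{Kr1}. At the sum of semisimple points of the factors, the quantum connection of a product is the tensor product of their quantum connections \cite{Be,Ka}. The classes $\widehat\Gamma$ and $\operatorname{Ch}$ are multiplicative. So, after a small change of phase, the asymptotic basis of $X\times\FF_1^k$ corresponds to a basis equivalent to $e'\otimes b_{\FF_1}^{\otimes k}$. It comes from a full exceptional collection by Corollary \ref{full}. \qed

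\medskip
Both primitivity assumptions hold automatically if, for every prime $p$, the space $K_0(X)/p$ has no non-trivial orthogonal decomposition.

\appendix
\numberwithin{equation}{section}
\section{Conventions on Steinberg groups}

Our reference is \cite[\S\S 5, 7, 9, 10]{Mi}. The group $\St(R)$ has generators $x_{ij}(a)$, where $i\neq j$ are positive integers and $a\in R$. They are additive in $a$ and satisfy
\[
[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)\ \ (i\neq k),\qquad
[x_{ij}(a),x_{kl}(b)]=1\ \ (j\neq k,\ i\neq l).
\]
It is perfect, and it is the universal central extension of $E(R)$, with kernel $K_2(R)$. The rule $x_{ij}(a)^\dagger=x_{ji}(\ol a)$ defines an anti-involution of $\St(R)$.

\begin{itemize}
\item[(S1)] For any total order on the indices, the subgroup generated by the $x_{ij}(a)$ with $i<j$ maps injectively to $E(R)$. This defines the canonical lifts of unitriangular matrices.

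\item[(S2)] Put $w_{ij}=x_{ij}(1)x_{ji}(-1)x_{ij}(1)$. Then $w_{ij}^\dagger=w_{ji}=w_{ij}^{-1}$. Conjugation by $w_{ij}$ permutes the generators, with signs, in the same way as its image permutes the elementary matrices. In particular, relabelling the indices acts trivially on $K_2(R)$.

\item[(S3)] Fix consecutive blocks of indices, of sizes $n$ and $m$. For a matrix $a$ of the appropriate size put $X_{12}(a)=\prod x_{i,n+j}(a_{ij})$, and define $X_{21}(a)$ similarly. Let $\hat x,\hat y\in\St(R)$ lie over $x\in\GL_n(R)$ and $y\in\GL_m(R)$. Put $\hat x_1=\hat x$, and let $\hat y_2$ be $\hat y$ with all indices increased by $n$. Then $\hat x_1$ and $\hat y_2$ commute with each other and with the generators having both indices outside their own blocks. Moreover,
\[
\hat x_1X_{12}(a)=X_{12}(xa)\hat x_1,\qquad X_{12}(a)\hat y_2=\hat y_2X_{12}(ay),
\]
and similarly for $X_{21}$. To see this, take an index $k$ not occurring in a word for $\hat x$. The two subgroups generated by the $x_{ik}(a)$ and by the $x_{ki}(a)$ are normalized by $\hat x$ and inject into $E(R)$. The conjugate of $x_{ij}(a)=[x_{ik}(a),x_{kj}(1)]$ can therefore be computed from matrices. The same applies to $\hat y_2$.

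\item[(S4)] For a field $F$, the group $K_2(F)$ is generated by symbols, which are commutators of lifts of diagonal matrices. If the involution is trivial, $\dagger$ fixes diagonal matrices and reverses products, so $z^\dagger=z^{-1}$ on $K_2(F)$. Finally, $K_2(\ZZ)=\ZZ/2$ maps isomorphically to $\pi_1\operatorname{SL}(\RR)$.
\end{itemize}

\end{document}
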